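# The Baernstein–Loss conjecture on the $k$-plane transform for integer exponents and for radial functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1997 Baernstein and Loss conjectured the exact $L^p\to L^q$ norm of the $k$-plane transform in $\mathbb R^n$ for $1<q\le n+1$. We prove the conjecture for every integer $q$ and all $k$ and $n$, and we find all extremizers for integer $q\le n$. For every real $q>1$ we prove the conjectured bound for radial functions, assumed decreasing if $k=1$. Both results come from a sharp form of Bliss's inequality for integrals of arbitrary fractional order. Its proof treats fractional integration as an average that shifts Jacobi parameters and preserves monotonicity.

## 1. Introduction

Let $1\le k\le n-1$. The ***$k$-plane transform*** of a function $f$ on $\mathbb R^n$ is
$$
Tf(E,\mathbf y)=\int_E f(\mathbf y+\mathbf z)\,d\mathbf z,\qquad E\in G_{n,k},\quad \mathbf y\in E^\perp .
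$$
Norms of $Tf$ are taken with respect to $d\mathbf y\,dE$, where $dE$ is the invariant probability measure on the Grassmannian $G_{n,k}$. The case $k=1$ is the X-ray transform, and $k=n-1$ is the Radon transform. The operator $T$ is bounded from $L^p$ to $L^q$ when
$$
1<q\le n+1,\qquad p=\frac{nq}{n-k+kq}; \tag{1.1}
$$
see [OS, Du, C1]. Put
$$
c=\frac{n}{2(q-1)},\qquad f_0(\mathbf x)=(1+|\mathbf x|^2)^{-c-k/2},\qquad
\mathbf A_{n,k,q}=\bigg[\frac{\Gamma(c)^{n-k}\,\Gamma(c+n/2)^k}{\Gamma(c+k/2)^n}\bigg]^{1/(n+2c)} .
$$
Then $\|Tf_0\|_q=\mathbf A_{n,k,q}\|f_0\|_p$. Baernstein and Loss [BL] conjectured that $f_0$ is extremal throughout the range (1.1), that is,
$$
\|Tf\|_q\le \mathbf A_{n,k,q}\,\|f\|_p,\qquad f\in L^p(\mathbb R^n). \tag{1.2}
$$

**Theorem 1** ([BL, C2, Dr])**.** *Inequality (1.2) holds if $q=2$, if $k=2$ and $q$ is an integer, and if $q=n+1$.*

To our knowledge no other case was known. The smallest integer case left open is the X-ray transform in $\mathbb R^3$ with $(p,q)=(9/5,3)$.

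### *Historical background*

Each case of Theorem 1 relies on a special feature. For $q=2$ the operator $T^*T$ is a Riesz potential, and Lieb's sharp Hardy–Littlewood–Sobolev inequality [L] applies. For $k=2$ the transform acts on radial functions as an ordinary integral, and Bliss's inequality [B] applies. For $q=n+1$ the problem has a hidden projective symmetry. Christ [C2] used it to settle $k=n-1$, Drouot [Dr] treated all $k$, and Flock [F] classified the extremizers.

For integer $q$, Baernstein and Loss reduced (1.2) to radial decreasing functions. What remained was an inequality for a fractional integral of order $k/2$ on the half-line. In general its Euler–Lagrange equation is nonlocal, and its only evident symmetry is dilation.

### *Description of present results*

**Theorem 2.** *Let $1\le k\le n-1$ and let $q\in\{2,3,\dots,n+1\}$. Then (1.2) holds. If $q\le n$, equality occurs exactly for*
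$$f(\mathbf x)=a f_0\big(\lambda(\mathbf x-\mathbf x_0)\big),\qquad a\in\mathbb C,\quad \lambda>0,\quad \mathbf x_0\in\mathbb R^n .$$

**Theorem 3.** *Let $q>1$ be real and let $p$ be given by the formula in (1.1). Then (1.2) holds for all radial $f\ge0$ if $k\ge2$, and for all radial decreasing $f\ge 0$ if $k=1$. In these classes equality occurs exactly for $f(\mathbf x)=af_0(\lambda\mathbf x)$.*

We do not prove (1.2) for general $f$ when $q$ is not an integer. By Theorem 3, all that is missing there is the rearrangement inequality $\|Tf\|_q\le\|Tf^*\|_q$.

Both theorems follow from the next result. For $\mu=1$ it is Bliss's inequality.

**Theorem 4.** *Let $b,\mu,c>0$, and put $s=b+\mu+c$, $p=s/(\mu+c)$, $q=s/c$. Let $f\ge0$ be measurable on $(0,\infty)$, and decreasing if $\mu<1$. Then*
$$
\bigg(\int_0^\infty\!\Big(\int_y^\infty f(x)(x-y)^{\mu-1}dx\Big)^q y^{b-1}dy\bigg)^{1/q}
\le \frac{B(\mu,c)\,B(b,\mu+c)^{1/q}}{B(b+\mu,c)^{1/p}}\bigg(\int_0^\infty f(x)^p x^{b+\mu-1}dx\bigg)^{1/p},
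$$
*where $B$ is the beta function. If the right-hand side is finite, equality holds exactly for $f(x)=a(1+\lambda x)^{-\mu-c}$ with $a\ge0$, $\lambda>0$.*

Some restriction is needed for small $\mu$. If $s<1$, indicators of short intervals violate the inequality with any constant.

A similar device appears in the work of Nowak, Plewa and Szarek [NPS] on the Jacobi heat kernel, which builds on [DK, NS]. They write one Jacobi kernel as an average, against beta distributions, of a kernel with other parameters. Monotonicity under the average then confines the analysis to one end of the interval and keeps the opposite end out of play.

We use no heat kernel estimate, but our argument resembles this mechanism. After compactification, the integral in Theorem 4 is a beta average between two Jacobi measures. It preserves monotonicity, and a monotone function can concentrate at only one endpoint. This gives a sign to the derivative of the norms along dilations, and the sign forces subcritical extremizers to be constant. Lemmas 2.1–2.3 below play the roles of the reduction formula, the comparison principle and the differentiation rule of [NPS].

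Several ingredients are borrowed. The averaging operator is Bateman's integral for Jacobi polynomials [AF]. The use of Helly's theorem follows Lieb [L]. The dilation identity is of Kazdan–Warner type [KW], and Hang and Yang [HY] used subcritical extremizers in a related way. The treatment of equality is a version of the sliding method [BN].

### *Applications*

Theorem 4 is also a hypercontractive inequality. Let $(X,Y,Z)$ have the Dirichlet distribution with parameters $(b,\mu,c)$, where $\mu\ge1$. Formulas (2.5) and (2.6) below turn Theorem 4 into
$$
\mathbb E\,|\psi(X)\varphi(Z)|\le\|\psi(X)\|_{s/(b+\mu)}\,\|\varphi(Z)\|_{s/(\mu+c)} .
$$

### *Structure of the paper*

Section 2 fixes notation and studies the averaging operators. Section 3 proves the inequality of Theorem 4 in Steps A–D. Section 4 settles its equality cases in Steps E–G. Section 5 deduces Theorems 2 and 3.

## 2. Technical preliminaries

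### 2.1. General notation

"Decreasing" and "increasing" are meant in the weak sense. In Sections 2–4 the parameters $b,\mu,c>0$ are fixed, and
$$
P=\mu+c,\qquad Q=b+\mu,\qquad s=b+\mu+c,\qquad p=\frac sP,\qquad q=\frac sc .
$$
With primes denoting conjugate exponents,
$$
p-1=\frac bP,\qquad q'-1=\frac cQ,\qquad \frac Qp+\frac b{q'}=Q. \tag{2.1}
$$
We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the running variables. The Jacobi probability measures on $(0,1)$ are
$$
d\Pi_{a,a'}(t)=B(a,a')^{-1}\,t^{a-1}(1-t)^{a'-1}dt .
$$

On $(0,\infty)$ let $d\sigma=x^{Q-1}dx/B(Q,c)$ and $d\tau=y^{b-1}dy/B(b,P)$. Define
$$
Wf(y)=\frac1{B(\mu,c)}\int_y^\infty f(x)(x-y)^{\mu-1}dx,\qquad
Vg(x)=\frac{x^{1-Q}}{B(b,\mu)}\int_0^x g(y)(x-y)^{\mu-1}y^{b-1}dy .
$$
Since $B(\mu,c)B(b,P)=B(b,\mu)B(Q,c)$, these operators are adjoint:
$$
\Lambda(f,g):=\int Wf\cdot g\,d\tau=\int f\cdot Vg\,d\sigma .
$$
Below, $\|f\|_p$ refers to $\sigma$ and $\|g\|_{q'}$ to $\tau$. The inequality of Theorem 4 reads $\|Wf\|_{L^q(\tau)}\le\|f\|_p$. By (2.1), the dilations
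$$
f^\lambda(x)=\lambda^{Q/p}f(\lambda x),\qquad g^\lambda(y)=\lambda^{b/q'}g(\lambda y) \tag{2.2}
$$
preserve $\|f\|_p$, $\|g\|_{q'}$ and $\Lambda(f,g)$.

### 2.2. Reduction formulas

**Lemma 2.1.** *Let $\varepsilon\ge0$ and $h\ge0$. If $f=(1+\varepsilon x)^{-P}h$ and $g=(1+\varepsilon y)^{-Q}h$, then*
$$
(1+\varepsilon y)^cWf(y)=\frac1{B(\mu,c)}\int_0^\infty h\big(y+(1+\varepsilon y)\eta\big)\frac{\eta^{\mu-1}\,d\eta}{(1+\varepsilon\eta)^P}, \tag{2.3}
$$
$$
(1+\varepsilon x)^bVg(x)=\int_0^1 h\Big(\frac{xt}{1+\varepsilon x(1-t)}\Big)\,d\Pi_{b,\mu}(t). \tag{2.4}
$$

*Proof.* For (2.3) substitute $x=y+(1+\varepsilon y)\eta$, so that $1+\varepsilon x=(1+\varepsilon y)(1+\varepsilon\eta)$. For (2.4) substitute $y=xt/D$ with $D=1+\varepsilon x(1-t)$. Then
$$
1+\varepsilon y=\frac{1+\varepsilon x}{D},\qquad x-y=\frac{x(1-t)(1+\varepsilon x)}{D},\qquad dy=\frac{x(1+\varepsilon x)}{D^2}\,dt,
$$
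and the powers of $D$ cancel. ∎

We pass to $(0,1)$ by setting
$$
v=\frac x{1+x},\quad u=\frac y{1+y},\qquad \varphi(v)=(1+x)^Pf(x),\quad\psi(u)=(1+y)^Qg(y).
$$
This correspondence between $(f,g)$ and $(\varphi,\psi)$ is kept throughout. Norms of $\varphi$ are taken with respect to $\Pi_{Q,c}$, and norms of $\psi$ with respect to $\Pi_{b,P}$. Then $\|\varphi\|_p=\|f\|_p$ and $\|\psi\|_{q'}=\|g\|_{q'}$.

Lemma 2.1 with $\varepsilon=1$ gives $(1+y)^cWf(y)=\mathcal W\varphi(u)$ and $(1+x)^bVg(x)=\mathcal V\psi(v)$, where
$$
\mathcal W\varphi(u)=\int_0^1\varphi\big(u+(1-u)\xi\big)\,d\Pi_{\mu,c}(\xi),\qquad
\mathcal V\psi(v)=\int_0^1\psi(vt)\,d\Pi_{b,\mu}(t). \tag{2.5}
$$
Hence
$$
\Lambda[\varphi,\psi]:=\Lambda(f,g)=\int\mathcal W\varphi\cdot\psi\,d\Pi_{b,P}=\int\varphi\cdot\mathcal V\psi\,d\Pi_{Q,c}. \tag{2.6}
$$
In particular $\mathcal W1=\mathcal V1=1$ and $\Lambda[1,1]=1$. So $f=(1+x)^{-P}$ and its dilates give equality in Theorem 4.

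### 2.3. Comparison and differentiation

For $\varepsilon\ge0$ put
$$
w_\varepsilon(v)=1-(1-\varepsilon)v=\frac{1+\varepsilon x}{1+x}.
$$
For $\gamma>0$, let $\mathcal K(\varepsilon,\gamma)$ be the class of functions $\varphi\ge0$ on $(0,1)$ such that $w_\varepsilon^\gamma\varphi$ is decreasing. Thus $\varphi\in\mathcal K(\varepsilon,P)$ means that $(1+\varepsilon x)^Pf$ is decreasing. For $\varepsilon\le1$ the class contains the constants and is closed under $\varphi\mapsto\min(\varphi,N)$.

**Lemma 2.2.**

(a) *$\mathcal W$ maps $\mathcal K(\varepsilon,P)$ into $\mathcal K(\varepsilon,c)$, and $\mathcal V$ maps $\mathcal K(\varepsilon,Q)$ into $\mathcal K(\varepsilon,b)$.*

(b) *If $\varepsilon\le\varepsilon'$, then $\mathcal K(\varepsilon',\gamma)\subset\mathcal K(\varepsilon,\gamma)$.*

(c) *Let $0<\varepsilon,\theta<1$, and define $\varepsilon^+\in(\varepsilon,1)$ by $\frac{\varepsilon^+}{1-\varepsilon^+}=\frac1\theta\cdot\frac{\varepsilon}{1-\varepsilon}$. Then $\mathcal K(\varepsilon,\theta\gamma)\subset\mathcal K(\varepsilon^+,\gamma)$.*

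*Proof.* (a) The arguments of $h$ in (2.3) and (2.4) increase with $y$ and $x$, respectively.

(b) The ratio $w_\varepsilon/w_{\varepsilon'}$ is decreasing.

(c) With $o=\varepsilon/(1-\varepsilon)$,
$$
-(\log w_{\varepsilon^+})'=\frac1{o/\theta+1-v}\ge\frac\theta{o+1-v}=-\theta(\log w_\varepsilon)' .
$$
So $w_{\varepsilon^+}/w_\varepsilon^\theta$ is decreasing. ∎

For $0\le\delta\le1$, say that $\varphi$ has *property $(\delta)$* if
$$
\varphi(v')-\varphi(v)\lesssim\int_v^{v'}(1-t)^{-\delta}dt,\qquad 0<v<v'<1 .
$$
If a function lies between two positive constants, then property $(\delta)$ holds for it, for its logarithm and for its positive powers simultaneously.

**Lemma 2.3.** *If a bounded function $\varphi$ has property $(\delta)$, then $\mathcal W\varphi$ has property $(\delta)$ and $\mathcal V\varphi$ has property $((\delta-\mu/2)_+)$.*

*Proof.* Let $h(v)=\int_0^v(1-t)^{-\delta}dt$. The assumption says that $Ch-\varphi$ is increasing for some $C$. Both operators in (2.5) preserve monotonicity, so it suffices to treat $h$. Differentiation gives
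$$
(\mathcal Wh)'(u)=(1-u)^{-\delta}\int(1-\xi)^{1-\delta}d\Pi_{\mu,c}(\xi),\qquad
(\mathcal Vh)'(v)=\int t(1-vt)^{-\delta}d\Pi_{b,\mu}(t).
$$
Let $\delta'=\min(\delta,\mu/2)$. Then $(1-vt)^{-\delta}\le(1-v)^{\delta'-\delta}(1-t)^{-\delta'}$, and the last factor is $\Pi_{b,\mu}$-integrable. ∎

## 3. The sharp inequality on the half-line

In Steps A–C we fix $\varepsilon,\theta\in(0,1)$ and use the subcritical exponents
$$
r=1+\frac b{\theta P}>p,\qquad \rho=1+\frac c{\theta Q}>q'.
$$
Set
$$
M=\sup\big\{\Lambda[\varphi,\psi]:\ \varphi\in\mathcal K(\varepsilon,P),\ \psi\in\mathcal K(\varepsilon,Q),\ \|\varphi\|_r=\|\psi\|_\rho=1\big\}.
$$
Constants show that $M\ge1$.

### 3.1. Step A

*Existence of a subcritical extremal pair.*

**Lemma A.** *The supremum $M$ is finite and attained.*

*Proof.* Let $(\varphi,\psi)$ be admissible. Since $\varepsilon\le w_\varepsilon\le1$, we have $\varphi(v')\ge\varepsilon^P\varphi(v)$ for $v'<v$. Integrating over $(0,v)$, and arguing in the same way for $\psi$, we get
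$$
\varphi(v)\lesssim v^{-Q/r},\qquad \psi(u)\lesssim u^{-b/\rho},
$$
uniformly over admissible pairs.

As $b/\rho<b$, the function $\mathcal V[u^{-b/\rho}]$ is a finite multiple of $v^{-b/\rho}$. By (2.1), $Q/r+b/\rho<Q$. Therefore $\Lambda[v^{-Q/r},u^{-b/\rho}]<\infty$, and $M<\infty$.

By Helly's theorem, a maximizing sequence has a subsequence converging pointwise to a pair in $\mathcal K(\varepsilon,P)\times\mathcal K(\varepsilon,Q)$. By dominated convergence, $\Lambda$ equals $M$ at this pair. Its norms are at most $1$ by Fatou's lemma, and homogeneity forces them to equal $1$. ∎

### 3.2. Step B

*Monotonicity of the extremal pair.*

**Lemma B.** *If $(\varphi,\psi)$ attains $M$, then both functions are decreasing, after a change on null sets.*

*Proof.* Let $\tilde\psi=(\mathcal W\varphi)^{1/(\rho-1)}=(\mathcal W\varphi)^{\theta Q/c}$. By Lemma 2.2,
$$
\tilde\psi\in\mathcal K(\varepsilon,\theta Q)\subset\mathcal K(\varepsilon^+,Q)\subset\mathcal K(\varepsilon,Q). \tag{3.1}
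$$
So $\psi_N=\min(\tilde\psi,N)$ belongs to $\mathcal K(\varepsilon,Q)$, and
$$
\|\psi_N\|_\rho^\rho\le\Lambda[\varphi,\psi_N]\le M\|\psi_N\|_\rho .
$$
Letting $N\to\infty$ gives $\|\mathcal W\varphi\|_{\rho'}\le M$.

Since $\Lambda[\varphi,\psi]=M$, equality holds in Hölder's inequality for $\int\mathcal W\varphi\cdot\psi\,d\Pi_{b,P}$. The same argument applies with the two functions interchanged. Thus
$$
\psi=C_1(\mathcal W\varphi)^{\theta Q/c},\qquad\varphi=C_2(\mathcal V\psi)^{\theta P/b}
$$
almost everywhere, and we may assume this everywhere.

Define $\varepsilon_0=\varepsilon$ and $\varepsilon_{j+1}=\varepsilon_j^+$. Applying (3.1) and its analogue for $\varphi$ repeatedly, we find that $\varphi\in\mathcal K(\varepsilon_j,P)$ and $\psi\in\mathcal K(\varepsilon_j,Q)$ for every $j$. Since $\varepsilon_j\to1$ and $w_1=1$, both functions are decreasing. ∎

### 3.3. Step C

*Variation along dilations.*

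**Lemma C.** *We have $M=1$.*

*Proof.* Take a decreasing extremal pair $(\varphi,\psi)$. Let $(\varphi^\lambda,\psi^\lambda)$ correspond to the dilates (2.2).

Since $(1+x)^Pf(x)$ is decreasing, so is $(1+\lambda x)^Pf^\lambda(x)$. Hence $\varphi^\lambda\in\mathcal K(\lambda,P)\subset\mathcal K(\varepsilon,P)$ for $\lambda\ge\varepsilon$. Likewise $\psi^\lambda\in\mathcal K(\varepsilon,Q)$. Also $\Lambda[\varphi^\lambda,\psi^\lambda]=M$. By the definition of $M$, the function
$$
\lambda\mapsto\|\varphi^\lambda\|_r\,\|\psi^\lambda\|_\rho
$$
has a local minimum at $\lambda=1$.

The substitutions $x\mapsto x/\lambda$ and $y\mapsto y/\lambda$ give
$$
\|\varphi^\lambda\|_r^r=\int\varphi^r\big[\lambda^Q(1-v+v/\lambda)^s\big]^{r/p-1}d\Pi_{Q,c}(v),
$$
$$
\|\psi^\lambda\|_\rho^\rho=\int\psi^\rho\big[\lambda^b(1-u+u/\lambda)^s\big]^{\rho/q'-1}d\Pi_{b,P}(u).
$$
These are smooth in $\lambda$. Differentiating at $\lambda=1$, we obtain
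$$
\Big(\frac1p-\frac1r\Big)\int\varphi^r\,(Q-sv)\,d\Pi_{Q,c}+\Big(\frac1{q'}-\frac1\rho\Big)\int\psi^\rho\,(b-su)\,d\Pi_{b,P}=0. \tag{3.2}
$$
Both coefficients are positive.

The mean of $\Pi_{Q,c}$ is $Q/s$, so the first integral equals
$$
\int\big(\varphi(v)^r-\varphi(Q/s)^r\big)(Q-sv)\,d\Pi_{Q,c}(v).
$$
The integrand is nonnegative because $\varphi$ is decreasing. The integral vanishes only if $\varphi$ is constant. The same holds for the second integral, since the mean of $\Pi_{b,P}$ is $b/s$. Now (3.2) forces $\varphi=\psi=1$, and so $M=1$. ∎

### 3.4. Step D

*Passage to the critical exponents.*

**Lemma D.** *For decreasing $g\ge0$ we have $\|Vg\|_{L^{p'}(\sigma)}\le\|g\|_{q'}$. For decreasing $f\ge0$ we have $\|Wf\|_{L^q(\tau)}\le\|f\|_p$. If $\mu\ge1$, the latter bound holds for all $f\ge0$.*

*Proof.* Let $f,g\ge0$ be bounded and decreasing, and put
$$
f_\varepsilon=(1+\varepsilon x)^{-P}f,\qquad g_\varepsilon=(1+\varepsilon y)^{-Q}g .
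$$
The corresponding functions $\varphi_\varepsilon,\psi_\varepsilon$ are bounded and lie in $\mathcal K(\varepsilon,P)$ and $\mathcal K(\varepsilon,Q)$. By Lemma C, $\Lambda(f_\varepsilon,g_\varepsilon)\le\|\varphi_\varepsilon\|_r\|\psi_\varepsilon\|_\rho$.

Let $\theta\to1$, then let $\varepsilon\to0$, and finally remove the boundedness assumption by monotone convergence. This gives
$$
\Lambda(f,g)\le\|f\|_p\|g\|_{q'}\qquad\text{for all decreasing }f,g\ge0. \tag{3.3}
$$

By Lemma 2.1 with $\varepsilon=0$, the operators $V$ and $W$ preserve the class of decreasing functions. So (3.3) may be tested with $f=\min((Vg)^{p'-1},N)\mathbf 1_{(0,N)}$. Letting $N\to\infty$ yields the first claim. The second follows by testing with
$$
g_N=\min\big((Wf)^{q-1},N\big)\mathbf 1_{(0,N)} .
$$

If $\mu\ge1$, then $Wf$ is decreasing for every $f\ge0$, and so is $g_N$. By the first claim,
$$
\|g_N\|_{q'}^{q'}\le\Lambda(f,g_N)\le\|f\|_p\|Vg_N\|_{p'}\le\|f\|_p\|g_N\|_{q'} .
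$$
Let $N\to\infty$. ∎

This proves the inequality in Theorem 4.

## 4. Cases of equality

Let $f$ give equality in Theorem 4, with $\|f\|_p=1$. The function $g=(Wf)^{q-1}$ is decreasing, and $\|g\|_{q'}=\Lambda(f,g)=1$. By Lemma D and the equality case of Hölder's inequality,
$$
g=(Wf)^{Q/c},\qquad f=(Vg)^{P/b}. \tag{4.1}
$$
We may assume that (4.1) holds everywhere. Then $f$ and $g$ are finite, decreasing and strictly positive. Equivalently,
$$
\psi=(\mathcal W\varphi)^{Q/c},\qquad \varphi=(\mathcal V\psi)^{P/b}. \tag{4.2}
$$

### 4.1. Step E

*Behavior at the endpoints.*

**Lemma E.** *The functions $\varphi$ and $\psi$ lie between two positive constants.*

*Proof.* Put $F=x^{Q/p}f$ and $G=y^{b/q'}g$. By monotonicity and integrability, both are bounded and tend to $0$ at $0$ and at $\infty$.

Let $\kappa=bc/s$, $\beta=PQ/(bc)>1$, and $d\nu=t^{\kappa-1}(1-t)^{\mu-1}dt$ on $(0,1)$. Since $Q/p=\mu+\kappa$ and $b/q'=b-\kappa$, the system (4.1) becomes
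$$
G(y)=C\Big(\int F(y/t)\,d\nu(t)\Big)^{Q/c},\qquad F(x)=C'\Big(\int G(xt)\,d\nu(t)\Big)^{P/b}. \tag{4.3}
$$

*Some power decay.* Fix $0<\gamma<\kappa c/Q$. For $\eta>0$ let
$$
e_\eta(x)=\min(x,1/x)^\gamma+\eta,\qquad M_\eta=\sup F/e_\eta<\infty .
$$
For $t<1$ we have $e_\eta(xt^{\pm1})\le t^{-\gamma}e_\eta(x)$. So (4.3) gives $F\lesssim(M_\eta e_\eta)^\beta$, uniformly in $\eta$. Hence
$$
F\le C''F^{1-1/\beta}M_\eta e_\eta .
$$
Outside a compact subset of $(0,\infty)$ that does not depend on $\eta$, the right-hand side is at most $M_\eta e_\eta/2$. So $M_\eta$ is bounded independently of $\eta$, and $F\lesssim\min(x,1/x)^\gamma$.

*The endpoint $0$.* By (4.3), a bound $F\lesssim x^\gamma$ with $\gamma<\kappa$ improves to $F\lesssim x^{\beta\gamma}$. Exponents may always be lowered, because $F$ is bounded. After finitely many steps we reach some $\gamma>\kappa$. Then
$$
Wf(y)\lesssim\int_0^\infty f(x)x^{\mu-1}dx=\int_0^\infty F(x)x^{-\kappa-1}dx<\infty .
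$$
So $g$ is bounded, and by (4.1) so is $f$.

*The endpoint $\infty$.* In the same way, a bound $G\lesssim y^{-\gamma}$ with $\gamma<\kappa$ improves to $G\lesssim y^{-\beta\gamma}$, and we reach some $\gamma>\kappa$. Splitting the integral at $t=1/2$, we get for $x\ge1$
$$
\int G(xt)\,d\nu(t)\lesssim x^{-\kappa}\int_0^\infty G(z)z^{\kappa-1}dz+x^{-\gamma}\lesssim x^{-\kappa}.
$$
Thus $f\lesssim x^{-\kappa P/b-Q/p}=x^{-P}$. So $\varphi$ is bounded, and by (4.2) so is $\psi$.

*Lower bounds.* Integrating only over $y<1$ gives $Vg(x)\gtrsim x^{-b}$ for $x\ge2$. Hence $f\gtrsim(1+x)^{-P}$ on $(0,\infty)$. So $\varphi\gtrsim1$, and by (4.2) $\psi\gtrsim1$. ∎

### 4.2. Step F

*Strict monotonicity.*

**Lemma F.** *Let either $\varepsilon=0$ and $x_0<\infty$, or $\varepsilon=1$ and $x_0=\infty$. Suppose that $h=(1+\varepsilon x)^Pf$ is decreasing and not constant. Then*
$$
\log h(x)-\log h(x')\gtrsim \frac{x'}{1+x'}-\frac x{1+x},\qquad 0<x<x'<x_0 .
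$$

*Proof.* The positive measure $m=-dh$ charges some compact interval $J\subset(0,\infty)$. Let $y_1=\frac12\min J$, and put
$$
H(y)=(1+\varepsilon y)^cWf(y),\qquad \eta(z,y)=\frac{z-y}{1+\varepsilon y}.
$$
By (2.3), for $y<y'<y_1$,
$$
H(y)-H(y')\gtrsim\int_J\int_{\eta(z,y')}^{\eta(z,y)}\frac{\eta^{\mu-1}\,d\eta}{(1+\varepsilon\eta)^P}\,dm(z)\gtrsim y'-y .
$$
Here we used that $\eta(z,y)$ stays in a compact subset of $(0,\infty)$ and that $-\partial_y\eta\gtrsim1$. By Lemma E, the decreasing function $\tilde h=(1+\varepsilon y)^Qg=H^{Q/c}$ satisfies the same estimate on $(0,y_1)$.

By (4.1) and (2.4),
$$
h(x)^{b/P}=\int\tilde h\big(Y(x,t)\big)\,d\Pi_{b,\mu}(t),\qquad Y(x,t)=\frac{xt}{1+\varepsilon x(1-t)} .
$$
There is $t_0>0$ such that $Y(x,t)<y_1$ whenever $t<t_0$ and $x<x_0$. Also $\partial_xY\ge t(1+x)^{-2}$. Keeping only $t<t_0$ in the difference of two such integrals, we obtain the asserted bound for $h^{b/P}$ in place of $\log h$. By Lemma E, $h$ lies between positive constants on $(0,x_0)$, so the claim follows. ∎

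### 4.3. Step G

*Sliding.*

**Lemma G.** *We have $f(x)=a(1+\lambda x)^{-P}$ for some $a,\lambda>0$.*

*Proof.* We first show that $\varphi\in\mathcal K(\varepsilon,P)$ for some $\varepsilon>0$.

Since $f=(1-v)^P\varphi$ is decreasing, $\log\varphi$ has property $(1)$. Apply Lemma 2.3 and (4.2) finitely many times, using Lemma E to pass through the powers. We find that $\log\varphi$ has property $(0)$:
$$
\log\varphi(v')-\log\varphi(v)\le C_0(v'-v),\qquad v<v'.
$$
For $v\ge v_0$ we have $-P(\log w_\varepsilon)'(v)\ge P(1-\varepsilon)/(1-v_0+\varepsilon)$. Fix $v_0<1$ so that this exceeds $C_0$ for all small $\varepsilon$. Then $w_\varepsilon^P\varphi=(1+\varepsilon x)^Pf$ is decreasing for $v\ge v_0$.

On the remaining bounded range of $x$, Lemma F with $\varepsilon=0$ gives $\log f(x)-\log f(x')\gtrsim x'-x$. So $(1+\varepsilon x)^Pf$ is decreasing there as well, once $\varepsilon$ is small.

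Now let $\varepsilon_*=\sup\{\varepsilon:\varphi\in\mathcal K(\varepsilon,P)\}>0$. This number is finite. Otherwise $x^Pf$ would be decreasing, although it is positive and tends to $0$ at the origin. The supremum is attained, and after a dilation (2.2) we may assume that $\varepsilon_*=1$. Then $\varphi$ is decreasing.

If $\varphi$ were not constant, Lemma F with $\varepsilon=1$ would give $\log\varphi(v)-\log\varphi(v')\gtrsim v'-v$ on all of $(0,1)$. Then $(1+(\varepsilon-1)v)^P\varphi$ would be decreasing for some $\varepsilon>1$, contrary to $\varepsilon_*=1$. So $\varphi$ is constant. ∎

The proof of Theorem 4 is complete.

## 5. Applications: the $k$-plane transform

### 5.1. Radial functions

*Proof of Theorem 3.* Take
$$
b=\frac{n-k}2,\qquad\mu=\frac k2,\qquad c=\frac n{2(q-1)} .
$$
Then $Q=n/2$ and $s/c=q$, and $s/P$ is the exponent $p$ of (1.1). For $f(\mathbf x)=F(|\mathbf x|^2)$, polar coordinates give
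$$
Tf(E,\mathbf y)=\frac{\pi^\mu\Gamma(c)}{\Gamma(P)}\,WF(|\mathbf y|^2),\qquad
\|f\|_p^p=\frac{\pi^Q\Gamma(c)}{\Gamma(s)}\int F^p\,d\sigma,
$$
$$
\|Tf\|_q^q=\Big(\frac{\pi^\mu\Gamma(c)}{\Gamma(P)}\Big)^q\,\frac{\pi^b\Gamma(P)}{\Gamma(s)}\int(WF)^q\,d\tau .
$$
Since $\mu+b/q=Q/p$, the powers of $\pi$ cancel in the quotient:
$$
\frac{\|Tf\|_q}{\|f\|_p}=\bigg[\frac{\Gamma(c)^b\,\Gamma(s)^\mu}{\Gamma(P)^Q}\bigg]^{1/s}\frac{\|WF\|_{L^q(\tau)}}{\|F\|_{L^p(\sigma)}}
=\mathbf A_{n,k,q}\,\frac{\|WF\|_{L^q(\tau)}}{\|F\|_{L^p(\sigma)}} .
$$
Now apply Theorem 4, noting that $\mu\ge1$ when $k\ge2$. ∎

### 5.2. Symmetrization

From now on $q$ is an integer with $2\le q\le n+1$. The next lemma goes back to [C1, BL]. We include the proof because its formula is needed for the equality cases. Write $\mathbf x=(\mathbf x',z)\in\mathbb R^{n-1}\times\mathbb R$, and let $f^\sharp$ be the symmetric decreasing rearrangement of $f\ge0$ in the variable $z$.

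**Lemma 5.1.** *For $0\le f\in L^p$ we have $\|Tf\|_q\le\|Tf^\sharp\|_q$.*

*Proof.* Almost every $k$-plane is a graph
$$
\{(\mathbf y'+\mathbf t,\ z+\mathbf a\cdot\mathbf t):\ \mathbf t\in E'\},
$$
where $E'\in G_{n-1,k}$, $\mathbf y'\in\mathbb R^{n-1}$ is orthogonal to $E'$, $\mathbf a\in E'$ and $z\in\mathbb R$.

The squared length of the projection of $e_n$ onto the direction $E$ of this plane is $|\mathbf a|^2/(1+|\mathbf a|^2)$. It has the law $\Pi_{k/2,(n-k)/2}$. By $O(n-1)$-invariance,
$$
dE=C(1+|\mathbf a|^2)^{-n/2}\,d\mathbf a\,dE' .
$$
Also $d\mathbf y=(1+|\mathbf a|^2)^{-1/2}dz\,d\mathbf y'$, and the area element of the graph is $(1+|\mathbf a|^2)^{1/2}d\mathbf t$. Expanding the $q$th power, we get
$$
\|Tf\|_q^q=C\int\!\bigg[\iint(1+|\mathbf a|^2)^{\frac{q-n-1}2}\prod_{i=1}^qf(\mathbf y'+\mathbf t_i,\,z+\mathbf a\cdot\mathbf t_i)\,dz\,d\mathbf a\bigg]d\mathbf t_1\cdots d\mathbf t_q\,d\mathbf y'\,dE'. \tag{5.1}
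$$

Since $q\le n+1$, the weight is a superposition of indicators of balls $|\mathbf a|<R$, or an increasing limit of such indicators. Decompose each factor $f$ into indicators of the level sets $A_i=\{z:f(\mathbf y'+\mathbf t_i,z)>\ell_i\}$. It then suffices to show that
$$
\iint_{|\mathbf a|<R}\prod_{i=1}^q\mathbf 1_{A_i}(z+\mathbf a\cdot\mathbf t_i)\,dz\,d\mathbf a
\le\iint_{|\mathbf a|<R}\prod_{i=1}^q\mathbf 1_{A_i^*}(z+\mathbf a\cdot\mathbf t_i)\,dz\,d\mathbf a, \tag{5.2}
$$
where $A_i^*$ is the centered interval of length $|A_i|$.

The Brascamp–Lieb–Luttinger inequality [BLL] states that $\int_{\mathbb R^m}\prod_j h_j\circ L_j$, with linear forms $L_j$ and functions $h_j\ge0$ on $\mathbb R$, does not decrease when each $h_j$ is replaced by its symmetric decreasing rearrangement. This gives (5.2) with the ball replaced by any finite intersection of symmetric slabs. The closed ball is a decreasing limit of bounded sets of this kind, so (5.2) follows. ∎

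### 5.3. Proof of Theorem 2

*The inequality.* Since $|Tf|\le T|f|$, monotone convergence lets us assume that $f\ge0$ is bounded and compactly supported. Some sequence $f_j$ of iterated Steiner symmetrizations of $f$ converges in $L^1$ to the symmetric decreasing rearrangement $f^*$; see e.g. [V].

The $f_j$ are uniformly bounded and supported in one ball, so the $Tf_j$ are uniformly bounded. Since $T$ is a contraction on $L^1$, it follows that $Tf_j\to Tf^*$ in $L^q$. Lemma 5.1 and Theorem 3 give
$$
\|Tf\|_q\le\|Tf^*\|_q\le\mathbf A_{n,k,q}\|f^*\|_p=\mathbf A_{n,k,q}\|f\|_p .
$$

*Equality.* Let $q\le n$, and let $f\ne0$ be an extremizer. Assume first that $f\ge0$. We use the classical identity
$$
\iint Tf\cdot Th\,d\mathbf y\,dE=C\iint f(\mathbf x)h(\tilde{\mathbf x})\,|\mathbf x-\tilde{\mathbf x}|^{k-n}\,d\mathbf x\,d\tilde{\mathbf x}. \tag{5.3}
$$

We claim that $f>0$ almost everywhere. Suppose that $f$ vanishes on a set $Z$ of finite positive measure. Adding $\eta\mathbf 1_Z$ to $f$ raises $\|f\|_p^p$ by $O(\eta^p)$. It raises $\|Tf\|_q^q$ by at least $q\eta\iint(Tf)^{q-1}T\mathbf 1_Z$, and this integral is positive by (5.3). For small $\eta$ this contradicts (1.2).

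By (1.2), equality holds in Lemma 5.1. Since $q\le n$, the weight in (5.1) is strictly decreasing in $|\mathbf a|$. Hence equality holds in (5.2) for almost all values of $E'$, $\mathbf y'$, $\mathbf t_i$, $\ell_i$ and $R$.

Let $\ell_3,\dots,\ell_q\to0$ through such values. Since $f>0$, the indicators of the corresponding sets $A_i$ and $A_i^*$ tend to $1$ almost everywhere. By dominated convergence, equality holds in (5.2) with only the factors $i=1,2$. Integrate this in $R$ so as to produce the weight $e^{-|\mathbf a|^2}$. We obtain
$$
\iint\mathbf 1_{A_1}(z)\mathbf 1_{A_2}(\tilde z)\,e^{-(z-\tilde z)^2/|\mathbf t_1-\mathbf t_2|^2}dz\,d\tilde z
=\iint\mathbf 1_{A_1^*}(z)\mathbf 1_{A_2^*}(\tilde z)\,e^{-(z-\tilde z)^2/|\mathbf t_1-\mathbf t_2|^2}dz\,d\tilde z .
$$
The kernel is strictly symmetric decreasing. By Lieb's strict rearrangement theorem [LL, Theorem 3.9], if $A_1$ and $A_2$ have positive measure, then up to null sets they are intervals with a common center.

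The pairs $(\mathbf y'+\mathbf t_1,\mathbf y'+\mathbf t_2)$ have a distribution equivalent to Lebesgue measure on $\mathbb R^{n-1}\times\mathbb R^{n-1}$. This is trivial for $k=n-1$, and otherwise it follows from (5.3) in $\mathbb R^{n-1}$. So the center is the same for almost all vertical lines and levels. Thus $f$ is symmetric decreasing in $z$ about some horizontal hyperplane.

The same holds in every direction. Using the coordinate directions, translate $f$ so that $f(-\mathbf x)=f(\mathbf x)$. Every hyperplane of symmetry then passes through the origin. Otherwise $f$ would have two parallel hyperplanes of symmetry, and so would be periodic, which is impossible in $L^p$. Therefore $f$ is radial and decreasing, and Theorem 3 gives $f=af_0(\lambda\,\cdot)$.

If $f$ is complex, then $|f|$ is also an extremizer and $|Tf|=T|f|$ almost everywhere. So the phase of $f$ is constant on almost every plane. By (5.3) it agrees at almost all pairs of points, and hence it is constant.

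Conversely, the listed functions give equality by Theorem 3 and translation invariance. ∎

## References

[AF] R. Askey, J. Fitch, *Integral representations for Jacobi polynomials and some applications*, J. Math. Anal. Appl. 26 (1969).

[BL] A. Baernstein II, M. Loss, *Some conjectures about $L^p$ norms of $k$-plane transforms*, Rend. Sem. Mat. Fis. Milano 67 (1997).

[BN] H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991).

[B] G. A. Bliss, *An integral inequality*, J. London Math. Soc. 5 (1930).

[BLL] H. J. Brascamp, E. H. Lieb, J. M. Luttinger, *A general rearrangement inequality for multiple integrals*, J. Funct. Anal. 17 (1974).

[C1] M. Christ, *Estimates for the $k$-plane transform*, Indiana Univ. Math. J. 33 (1984).

[C2] M. Christ, *Extremizers of a Radon transform inequality*, in: Advances in Analysis: The Legacy of Elias M. Stein, Princeton Univ. Press, 2014.

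[DK] A. Dijksma, T. H. Koornwinder, *Spherical harmonics and the product of two Jacobi polynomials*, Indag. Math. 33 (1971).

[Dr] A. Drouot, *Sharp constant for a $k$-plane transform inequality*, Anal. PDE 7 (2014).

[Du] S. W. Drury, *Generalizations of Riesz potentials and $L^p$ estimates for certain $k$-plane transforms*, Illinois J. Math. 28 (1984).

[F] T. C. Flock, *Uniqueness of extremizers for an endpoint inequality of the $k$-plane transform*, J. Geom. Anal. 26 (2016).

[HY] F. Hang, P. C. Yang, *A simpler proof of Frank and Lieb's sharp inequality on the Heisenberg group*, arXiv preprint, 2022.

[KW] J. L. Kazdan, F. W. Warner, *Curvature functions for compact 2-manifolds*, Ann. of Math. 99 (1974).

[L] E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983).

[LL] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., Amer. Math. Soc., 2001.

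[NPS] A. Nowak, P. Plewa, T. Z. Szarek, *A unified proof of sharp bounds for the Jacobi heat kernel with trace and estimates of multiplicative constants*, arXiv preprint, December 2025.

[NS] A. Nowak, P. Sjögren, *Sharp estimates of the Jacobi heat kernel*, Studia Math. 218 (2013).

[OS] D. M. Oberlin, E. M. Stein, *Mapping properties of the Radon transform*, Indiana Univ. Math. J. 31 (1982).

[V] A. Volčič, *Random Steiner symmetrizations of sets and functions*, Calc. Var. Partial Differential Equations 46 (2013).
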